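\documentclass[fp]{jpsj3}
\usepackage{txfonts}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Number of Solitons Generated by Interfering Pulses in the Nonlinear Schr\"odinger Equation: Exact Phase Average and Superlinear Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{The solitons generated by a train of pulses under the focusing nonlinear Schr\"odinger equation are counted, with all complex Zakharov-Shabat eigenvalues included. For any number of nonoverlapping pulses of general shapes, the soliton number averaged over the phases of the pulses is obtained exactly. It is an affine function of the spacings, with coefficients given by a random walk on a sphere. For large nonresonant spacings, every choice of phases attains this average to leading order, and a sharp threshold separates bounded from unbounded soliton numbers. A train of $M$ boxes with height $V$, spacing $d$, and random phases is proved to generate asymptotically $C_0VdM^{3/2}$ solitons, with an explicit constant $C_0\simeq0.15$, however weak each box is. These results extend the double-box analysis of Fujishima and Yajima [arXiv:1410.7194] and correct two of its predictions.}

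\begin{document}
\maketitle

\section{Introduction}
The focusing nonlinear Schr\"odinger (NLS) equation describes bright solitons in optical fibers and in attractive Bose-Einstein condensates\cite{Agrawal,Nguyen}. In both settings, the initial state often consists of several pulses that are not solitons, and their relative phases may change from run to run. A basic question is how many solitons such a state contains. The inverse scattering transform identifies this number with the number of discrete eigenvalues of the Zakharov-Shabat (ZS) problem\cite{ZS,Books}. Since the problem is not self-adjoint, the eigenvalues can lie anywhere in the upper half-plane, and counting them is difficult.

The answer is known for a single box\cite{Burzlaff} and, by the work of Klaus and Shaw, for every real pulse with a single hump\cite{KS1,KS2}. Klaus and Shaw also proved that there is no eigenvalue if the area $\int|\psi|\,dx$ is at most $\pi/2$. Fujishima and Yajima\cite{FY} applied the transfer matrices of Boffetta and Osborne\cite{BO} to two boxes and showed that interference changes the soliton number. They searched only the imaginary axis, but two real pulses can have other eigenvalues\cite{KS1,Desaix}. For two rectangular pulses, the resulting moving solitons and their thresholds were found by Tsoy and Abdullaev\cite{TA}.

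Less is known for incoherent data. Turitsyn and Derevyanko\cite{TD} studied the mean soliton number of a random input and pointed out the lack of an analytical criterion for it. Related works treat a pulse with a fluctuating phase\cite{DP1}, the mean radiation spectrum\cite{DP2}, and the appearance of the first eigenvalue\cite{Der}. Kazakopoulos and Moustakas\cite{KM} calculated the density of eigenvalues for Gaussian white noise in the limit of infinite length. To our knowledge, no formula has been available for the mean soliton number of a general finite train.

In this paper, we derive such a formula, Eq.~(\ref{eq:mean}). It is exact for any number of pulses and for all separations. The idea of averaging a winding number over a torus comes from Weyl's solution of the mean motion problem\cite{Weyl}, where a random walk in the plane appears. Here the transfer matrices do not commute, and the walk takes place on a sphere. We then prove that the mean describes individual trains in two limits. For widely separated pulses, the soliton number grows in proportion to the length of the train once a sharp threshold is passed, as shown in Eq.~(\ref{eq:weyl}). For $M$ identical pulses at a fixed spacing, the mean grows faster than $M$, and we prove the law of large numbers (\ref{eq:lln}) for pulses with algebraically decaying spectra. For boxes, the growth is $M^{3/2}$.

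Section~2 recalls the facts that we need about the ZS problem. The exact mean is derived in Sect.~3. Trains with fixed phases, including the double box, are treated in Sect.~4, and long random trains in Sect.~5. We close with a discussion in Sect.~6.

\section{Summary of the ZS Problem and Counting of Solitons}
The ZS problem for the equation $i\psi_t=-\psi_{xx}-2|\psi|^2\psi$ is
\begin{equation}
\Psi_x=\begin{bmatrix}-i\xi&i\psi^*\\ i\psi&i\xi\end{bmatrix}\Psi .
\end{equation}
Let $\psi(x,0)$ be nonzero, square integrable, and supported in $[x_-,x_+]$. If $T$ is the transfer matrix across this interval, the scattering matrix is
\begin{equation}
S(\xi)=e^{i\xi x_+\sigma_3}Te^{-i\xi x_-\sigma_3}
=\begin{bmatrix}a(\xi)&-b(\xi^*)^*\\ b(\xi)&a(\xi^*)^*\end{bmatrix},
\end{equation}
where $\sigma_3={\rm diag}(1,-1)$. The following properties are standard\cite{Books}. The matrix $S$ is entire, belongs to SU(2) for real $\xi$, and tends to the identity at infinity in every horizontal strip. The function $a$ tends to $1$ at infinity in the closed upper half-plane. The function $b$ is the Fourier transform of a nonzero, compactly supported, square integrable function, so that $b'$ is square integrable on the real axis.

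By the soliton number $N$ we mean the number of zeros of $a$ in $\im\xi>0$. We denote the number of real zeros by $N_{\rm R}$. Both are counted with multiplicity. The argument principle gives
\begin{equation}
N+\frac12N_{\rm R}=\frac1{2\pi}\lim_{\Lambda\to\infty}\int_{-\Lambda}^{\Lambda}\im\frac{a'}{a}\,d\xi .
\label{eq:arg}
\end{equation}

We also need a uniform bound. Let $f$ be an entire function that depends continuously on a parameter in a compact set and is never identically zero. Then, for a compact real interval $I$,
\begin{equation}
\int_I\Bigl|\im\frac{f'}{f}\Bigr|\,dz+\#\{\mbox{zeros of $f$ in $I$}\}\le C,
\label{eq:compact}
\end{equation}
with $C$ independent of the parameter. To see this, fix a parameter value and choose a circle around $I$ on which $f\ne0$. For nearby values, $f'/f$ is the sum of a fixed number of terms $1/(z-z_n)$ and a function uniformly bounded inside the circle. Each term contributes at most $\pi$ to the integral. A finite covering of the parameter set proves Eq.~(\ref{eq:compact}).

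\section{Factorization of the Pulse Train and Mean Number of Solitons}
We consider the initial condition
\begin{equation}
\psi(x,0)=\sum_{j=1}^Me^{i\varphi_j}q_j(x-x_j),\quad d_k=x_{k+1}-x_k,
\label{eq:train}
\end{equation}
where $M\ge2$ and the pulses occupy nonoverlapping bounded intervals, numbered from left to right. Each $q_j$ is nonzero and square integrable, and may be complex. Its scattering data and soliton number are denoted by $S_j$, $a_j$, $b_j$, and $N_j$. Throughout the paper, we assume that no single pulse is exactly at a threshold, that is, no $a_j$ has a real zero. Brackets $\av{\cdot}$ denote the average over independent, uniformly distributed phases $\varphi_j$.

The shift and the phase multiply $b_j$ by $e^{i\varphi_j-2i\xi x_j}$ and leave $a_j$ unchanged. With $E(\omega)={\rm diag}(1,e^{i\omega})$, the product of the scattering matrices gives
\begin{equation}
\begin{split}
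a&=\bigl[S_ME(\zeta_{M-1})S_{M-1}\cdots E(\zeta_1)S_1\bigr]_{11},\\
\zeta_k&=2\xi d_k+\varphi_k-\varphi_{k+1}.
\end{split}
\label{eq:prod}
\end{equation}
For real $\xi$, we write
\begin{equation}
a_j=e^{i\alpha_j}\cos\frac{\theta_j}2,\quad b_j=e^{i\beta_j}\sin\frac{\theta_j}2,\quad0\le\theta_j<\pi .
\end{equation}
These angles are smooth apart from the isolated zeros of $b_j$, and $\beta_j'=\im(b_j'/b_j)$ is regular even there. Then
\begin{align}
S_j&=e^{i\alpha_j}E(\beta_j-\alpha_j)R(\theta_j)E(-\alpha_j-\beta_j),\\
R(\theta)&=\begin{bmatrix}\cos(\theta/2)&-\sin(\theta/2)\\ \sin(\theta/2)&\cos(\theta/2)\end{bmatrix}.
\end{align}
It follows that $a=e^{i(\alpha_1+\cdots+\alpha_M)}F$, where
\begin{subequations}
\begin{align}
F&=\bigl[R(\theta_M)E(\omega_{M-1})\cdots E(\omega_1)R(\theta_1)\bigr]_{11},\label{eq:F}\\
\omega_k&=\Phi_k(\xi)+\varphi_k-\varphi_{k+1},\\
\Phi_k&=2\xi d_k+\beta_k-\beta_{k+1}-\alpha_k-\alpha_{k+1}.
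\end{align}
\end{subequations}
The angle $\Phi_k$ is the phase of a round trip between pulses $k$ and $k+1$. For each fixed $\xi$, the $\omega_k$ are independent and uniform. The integrand of Eq.~(\ref{eq:arg}) becomes
\begin{equation}
\im\frac{a'}a=\sum_j\alpha_j'+\sum_k\Phi_k'\im\frac{\partial_{\omega_k}F}F+\sum_j\theta_j'\im\frac{\partial_{\theta_j}F}F .
\label{eq:split}
\end{equation}

Let us average the second sum. Denote by $U_k^-$ and $U_k^+$ the unitary products that stand to the right and to the left of $E(\omega_k)$ in Eq.~(\ref{eq:F}), and put $X_k^\pm=2|(U_k^\pm)_{11}|^2-1$. Then $F=u+ve^{i\omega_k}$, where $u$ and $v$ do not depend on $\omega_k$, and
\begin{equation}
\begin{split}
4|u|^2&=(1+X_k^-)(1+X_k^+),\\
4|v|^2&=(1-X_k^-)(1-X_k^+).
\end{split}
\label{eq:uv}
\end{equation}
Thus $|v|>|u|$ exactly when $X_k^-+X_k^+<0$. For fixed phases, this sum is real analytic in $\xi$ and tends to $2$, because $|(U_k^\pm)_{11}|$ are the values of $|a|$ for the two partial trains. By Fubini's theorem, the event $|u|=|v|$ has probability zero for almost every $\xi$.

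The average of $\im(\partial_{\omega_k}F/F)$ over $\omega_k$ is the winding number of the circle $u+ve^{i\omega_k}$ around the origin. Hence
\begin{equation}
\av{\im\frac{\partial_{\omega_k}F}F}=p_k(\xi)\equiv{\rm Prob}\,(X_k^-+X_k^+<0).
\label{eq:pk}
\end{equation}

This probability has a geometric meaning. Multiplication by one more factor gives
\[
X_{k+1}^-=X_k^-\cos\theta_{k+1}-\sqrt{1-(X_k^-)^2}\,\sin\theta_{k+1}\cos\tilde\omega_k,
\]
where $\tilde\omega_k$ is uniform and independent of the earlier angles. This is the spherical law of cosines. Therefore $X_k^-$ is the height of a walker on the unit sphere who starts at the north pole and takes steps of lengths $\theta_1,\ldots,\theta_k$ in random directions. Similarly, $X_k^+$ is the height of an independent walker with steps $\theta_M,\ldots,\theta_{k+1}$. The quantity $p_k$ is the probability that their distances from the pole add up to more than $\pi$. It does not depend on the spacings, and it vanishes wherever $\sum_j\theta_j\le\pi$, in particular for large $|\xi|$.

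We now average Eq.~(\ref{eq:arg}). The limit in $\Lambda$ is uniform in the phases, and Eq.~(\ref{eq:compact}) allows us to exchange the average and the integral. It also shows that the left-hand side of Eq.~(\ref{eq:split}) is absolutely integrable over the phases for almost every $\xi$. The second sum is absolutely integrable as well, because the argument along a circle has total variation at most $2\pi$. Hence the same holds for the third sum. Since $R$ is real, reversing the signs of all $\omega_k$ changes $F$ into $F^*$. The third sum is therefore odd, and its average is zero. The first sum integrates to $2\pi\sum_jN_j$.

Finally, $N_{\rm R}=0$ with probability one, as we see by induction on $M$. Fix $\varphi_2,\ldots,\varphi_M$ so that the train without its first pulse has no real zero, and take $k=1$ in Eq.~(\ref{eq:uv}). Then $u$ never vanishes. The equality $|u|=|v|$ holds at finitely many $\xi$, which do not depend on $\varphi_1$, and each of them gives a zero for only one value of $\varphi_1$.

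We have thus proved our first result. {\it For every train (\ref{eq:train}) and all admissible spacings,}
\begin{equation}
\av N=\sum_{j=1}^MN_j+\frac1{2\pi}\sum_{k=1}^{M-1}\int_{-\infty}^\infty p_k(\xi)\,\Phi_k'(\xi)\,d\xi .
\label{eq:mean}
\end{equation}
{\it In particular, $\av N$ is exactly affine in each $d_k$, with slope $\pi^{-1}\int p_k\,d\xi$.}

The probabilities can be expanded in Legendre polynomials $P_l$, as is usual for walks on a sphere\cite{RU}. The addition theorem gives the moments $m_l^\pm=\av{P_l(X_k^\pm)}$ as
\begin{equation}
m_l^-=\prod_{j\le k}P_l(\cos\theta_j),\quad m_l^+=\prod_{j>k}P_l(\cos\theta_j).
\label{eq:moments}
\end{equation}
If $\sum_l(2l+1)|m_l^-|<\infty$, the density of $X_k^-$ is $\sum_l(l+\frac12)m_l^-P_l(x)$. We integrate it from $-1$ to $-X_k^+$, using $(2l+1)P_l=P_{l+1}'-P_{l-1}'$ for $l\ge1$, and average the result. This yields
\begin{equation}
p_k=\frac12-\frac12\sum_{l=0}^\infty(-1)^l\bigl(m_l^-m_{l+1}^++m_{l+1}^-m_l^+\bigr).
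\label{eq:series}
\end{equation}

\section{Applications to Trains with Fixed Phases}
\subsection{Double-pulse initial condition}
For $M=2$, the walkers have fixed heights, and $p_1$ is the indicator function of
\begin{equation}
\Omega=\{\xi\ \mbox{real}:\ |b_1|^2+|b_2|^2>1\}.
\end{equation}
By analyticity, $\Omega$ consists of finitely many intervals $(\xi_n^-,\xi_n^+)$. Neither $b_1$ nor $b_2$ vanishes on their closures, so we can choose $\omega_1$ continuously on each of them.

In this case no average is needed. Write $a=a_1a_2(1-\rho)$, where $\rho=|b_1b_2/(a_1a_2)|e^{i\omega_1}$, and suppose that $a$ has no real zero. Then $N-N_1-N_2$ is the winding number of the closed curve $\rho(\xi)$ around $1$. This is the signed number of its crossings of the ray $(1,\infty)$. Since $|\rho|>1$ exactly on $\Omega$, we obtain
\begin{equation}
N=N_1+N_2+\sum_n\left(\left\lfloor\frac{\omega_1(\xi_n^+)}{2\pi}\right\rfloor-\left\lfloor\frac{\omega_1(\xi_n^-)}{2\pi}\right\rfloor\right).
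\label{eq:two}
\end{equation}
Averaging over the relative phase removes the floor signs, in agreement with Eq.~(\ref{eq:mean}).

\subsection{Double-box-type initial condition}
A box of height $V>0$ and width $L$, centered at the origin, has
\begin{equation}
\begin{split}
a&=e^{i\xi L}\Bigl(\cos KL-i\frac\xi K\sin KL\Bigr),\\
b&=i\frac VK\sin KL,\quad K=\sqrt{\xi^2+V^2}.
\end{split}
\label{eq:box}
\end{equation}
Our standing assumption means that its area $A=VL$ is not an odd multiple of $\pi/2$. Substitution into Eq.~(\ref{eq:two}) gives the soliton number of two boxes with general heights, widths, and phases.

For comparison with Ref.~\citen{FY}, take two equal boxes in phase with a gap $w$, and let $\pi/4<A<\pi/2$. Neither box carries a soliton. The condition $|b|^2>1/2$ forces $KL<\sqrt2A<\pi$. Thus $\Omega$ is a single interval $(-\xi_0,\xi_0)$, where
\begin{equation}
\xi_0L=\sqrt{y^2-A^2},\quad\frac{\sin y}y=\frac1{\sqrt2A},\quad A<y<\pi .
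\end{equation}
On this interval, $\omega_1/2=\xi w+\arg[\cos KL+i(\xi/K)\sin KL]$ is odd. The argument lies in $(0,\pi)$ for $\xi>0$, and the number in square brackets has modulus $1/\sqrt2$ at $\xi_0$. Hence
\begin{equation}
N=1+2\left\lfloor\frac\Gamma\pi\right\rfloor,\quad\Gamma=\xi_0w+\arccos(\sqrt2\cos y),
\label{eq:doublebox}
\end{equation}
unless $\Gamma/\pi$ is an integer. The jumps are thresholds for moving solitons of the kind found in Ref.~\citen{TA}.

For $A=1.5$ and $w=1.5L$, we have $1.95<y<2$ and $3.9<\Gamma<4.2$, so that $N=3$. Fujishima and Yajima predicted one soliton for these values and regarded two of the three peaks in their simulation as transient. They also expected $N=2N_1$ for large $w$. Equation~(\ref{eq:two}) gives instead $N=w|\Omega|/\pi+O(1)$, where $|\Omega|$ is the length of $\Omega$. The limit $w\to\infty$ at fixed $\xi$ misses the additional zeros because they approach the real axis.

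\subsection{Widely separated pulses}
We return to general $M$. Fix the shapes $q_j$ and consider a sequence of trains with arbitrary phases and length $D=\sum_kd_k\to\infty$. We assume that the ratios $r_k=d_k/D$ are bounded below by some $r>0$, and that
\begin{equation}
|n_1d_1+\cdots+n_{M-1}d_{M-1}|\to\infty
\label{eq:nonres}
\end{equation}
for every nonzero integer vector $(n_k)$. This holds, for example, if the ratios are fixed and rationally independent. As in the theory of mean motions\cite{JT}, we measure the change of the argument over short windows.

Choose $\Lambda$ so that $\sum_j\|S_j-1\|<1/2$ for real $|\xi|\ge\Lambda-1$. Then $|a-1|<1/2$ there, for all spacings and phases. Denote the right-hand side of the first line of Eq.~(\ref{eq:prod}) by $\mathcal A(\xi;\zeta)$, with the $\zeta_k$ regarded as free variables, and put
\begin{equation}
f(z)=\mathcal A\bigl(\xi+hz;(\zeta_k+2r_kz)_k\bigr),\quad g=\int_0^1\im\frac{f'}f\,dz .
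\end{equation}
The parameters range over the compact set given by $|\xi|\le\Lambda$, real $\zeta_k$ modulo $2\pi$, $r\le r_k\le1$, and $0\le h\le h_0$. For $h=0$, we have $f(z)\to\prod_ja_j(\xi)\ne0$ as $z\to i\infty$, uniformly in the parameters. Thus $f$ is never identically zero if $h_0$ is small, and $g$ is bounded by Eq.~(\ref{eq:compact}).

For $h=1/D$ and the actual values $\zeta_k(\xi)$, we have $f(z)=a(\xi+z/D)$. Therefore
\begin{equation}
N+\frac12N_{\rm R}=\frac D{2\pi}\int_{-\Lambda}^\Lambda g\,d\xi+O(1).
\label{eq:window}
\end{equation}

The function $g$ is continuous at each parameter value for which $f$ has no zero in $[0,1]$. For $h=0$ and fixed $r_k$, this is the case for almost all $(\xi,\zeta)$. Indeed, write $f=u(z)+v(z)e^{i\zeta_1}$. By Sect.~3, almost all $(\xi,\zeta_2,\ldots,\zeta_{M-1})$ satisfy $b_1(\xi)\ne0$ and $|u(0)|\ne|v(0)|$. The first condition and Eq.~(\ref{eq:uv}) prevent $u$ and $v$ from vanishing together at a real point. The second condition and analyticity leave only finitely many $z\in[0,1]$ with $|u|=|v|$. Hence only finitely many $\zeta_1$ are exceptional.

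Pass to a subsequence along which the $r_k$ converge. By Eq.~(\ref{eq:nonres}) and the Riemann-Lebesgue lemma, the point $(\xi,\zeta(\xi))$ becomes uniformly distributed on the product of $[-\Lambda,\Lambda]$ and the torus, whatever the phases are. Since $g$ is bounded and continuous at almost every limiting parameter value, the integral in Eq.~(\ref{eq:window}) converges to a limit that does not depend on the sequence of phases. The convergence is thus uniform in the phases, and the limit equals that of the phase average. The same argument, applied to the number of zeros of $f$ in $[0,1]$, gives $N_{\rm R}=o(D)$.

The subsequence was arbitrary, so Eq.~(\ref{eq:mean}) yields our second result. {\it Under the above assumptions, uniformly in the phases,}
\begin{equation}
N=\frac1\pi\sum_{k=1}^{M-1}d_k\int_{-\infty}^\infty p_k(\xi)\,d\xi+o(D).
\label{eq:weyl}
\end{equation}

Whether the leading term vanishes is decided by
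\begin{equation}
\Theta=\max_{\xi\ {\rm real}}\sum_j\theta_j(\xi)=2\max_{\xi\ {\rm real}}\sum_j\arcsin|b_j(\xi)| .
\end{equation}
If $\Theta<\pi$, the walk with all $M$ steps cannot reach the south pole, so $a$ never has a real zero. Then $N$ is independent of the phases and equals its mean, $\sum_jN_j$.

If $\Theta>\pi$, take a boundary point of the open set where $\sum_j\theta_j>\pi$. At this point the sum equals $\pi$, and at least two terms are positive. We can thus choose $k$ so that $\Theta^-=\sum_{j\le k}\theta_j$ and $\Theta^+=\sum_{j>k}\theta_j$ are both less than $\pi$ nearby. At nearby points of the open set, $\cos\Theta^-+\cos\Theta^+<0$. Since $X_k^\pm=\cos\Theta^\pm$ when all $\omega_j$ vanish, continuity gives $p_k>0$ there.

Consequently, {\it $N=\sum_jN_j$ for all spacings and phases if $\Theta<\pi$, whereas $N$ in Eq.~(\ref{eq:weyl}) grows in proportion to $D$ if $\Theta>\pi$.}

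For boxes of areas $A_j<\pi/2$, Eq.~(\ref{eq:box}) gives $|b_j(\xi)|\le|b_j(0)|=\sin A_j$, so that $\Theta=2\sum_jA_j$. Thus any such set of boxes whose total area exceeds the Klaus-Shaw value $\pi/2$ generates arbitrarily many solitons when it is spread out.

\section{Long Trains of Identical Pulses}
We now take $M$ copies of one pulse with a fixed spacing $d$ and random phases, and let $M\to\infty$. In this section, $b$, $\theta$, and $\alpha$ refer to the single pulse, so that all $\Phi_k$ equal $\Phi=2\xi d-2\alpha$. We note that $\alpha'\to0$ at infinity by Cauchy's estimate. Since $\theta$ stays away from $\pi$, we also have $\sin\theta\ge c|b|$ and $|\theta'|\le C|b'|$. Here and below, $c$ and $C$ are positive constants independent of $M$ and $\xi$.

We assume that, for some $0<\gamma<1$ and $\kappa>0$,
\begin{equation}
\begin{split}
&|b(\xi)|^2\le C|\xi|^{-1/\gamma},\\
&\lim_{\varepsilon\to0}\varepsilon^\gamma\,\bigl|\{\xi:|b(\xi)|^2>\varepsilon\}\bigr|=\kappa .
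\end{split}
\label{eq:hyp}
\end{equation}
The natural variable is $\tau(\xi)=M|b(\xi)|^2$. With respect to the measure $M^{-\gamma}d\xi$, the set $\{\tau>s\}$ has measure at most $Cs^{-\gamma}$, and this measure tends to $\kappa s^{-\gamma}$. For the window $W=\{\xi:1/\lambda\le\tau\le\lambda\}$ with $\lambda>1$, it follows that
\begin{equation}
\begin{split}
\int\min(1,\tau)\,d\xi&\le CM^\gamma,\\
\int_{\xi\notin W}\min(1,\tau)\,d\xi&\le CM^\gamma(\lambda^{-\gamma}+\lambda^{\gamma-1}).
\end{split}
\label{eq:tails}
\end{equation}

\subsection{Reduction to a spectral integral}
The main part of Eq.~(\ref{eq:split}) is described by
\begin{equation}
Y(\xi)=\im\frac GF,\quad G=\frac1M\sum_k\partial_{\omega_k}F,\quad|G|\le1 .
\end{equation}
The average of $|\im(\partial_{\omega_k}F/F)|$ over $\omega_k$ is $1$ if $|v|>|u|$, and $(2/\pi)\arcsin|v/u|$ if $|v|<|u|$. It is therefore at most $\min(1,|v/u|)$. This is bounded by $\sigma=2-X_k^--X_k^+$, since Eq.~(\ref{eq:uv}) gives $|u|\ge1/2$ and $|v|\le\sigma/4$ when $\sigma<1$. Equation~(\ref{eq:moments}) gives $\av\sigma\le M(1-\cos\theta)=2\tau$. Hence
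\begin{equation}
\av{|Y|}\le\min(1,2\tau).
\label{eq:Ybound}
\end{equation}

To control small values of $F$, we use a weak form of Martin's inequality\cite{Martin},
\begin{equation}
|P_l(\cos\theta)|\le\bigl(1+\tfrac12l^2\sin^2\theta\bigr)^{-1/4}.
\label{eq:martin}
\end{equation}
For $l\sin\theta\ge1$, it follows from Bernstein's inequality $P_l(\cos\theta)^2\le2/(\pi l\sin\theta)$\cite{Szego}. Otherwise, we may assume $\theta\le\pi/2$ by symmetry, and then $l\theta\le\pi/2$. The function $P_l(\cos\theta)$ is a convex combination of $\cos n\theta$ with $|n|\le l$\cite{Szego}, and differentiation at $\theta=0$ shows that the mean of $n^2$ is $l(l+1)/2$. Since $0\le\cos x\le1-x^2/4$ for $|x|\le\pi/2$, we obtain $0\le P_l\le1-l^2\theta^2/8$, which implies Eq.~(\ref{eq:martin}). Bernoulli's inequality now gives
\begin{equation}
|P_l(\cos\theta)|^k\le(1+ck|b|^2l^2)^{-2},\quad k\ge8 .
\label{eq:power}
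\end{equation}

The variable $X=2|F|^2-1$ has Legendre moments $P_l(\cos\theta)^M$. Summing its Legendre series with Eq.~(\ref{eq:power}), we find that $|F|^2$ has a density bounded by $B=C(1+1/\tau)$ for $M\ge8$. For any event $\mathcal E$ of probability $P$, this implies
\begin{equation}
\av{|F|^{-1}1_{\mathcal E}}\le\int_0^{P/B}\frac{B\,dx}{\sqrt x}=2\sqrt{BP}.
\label{eq:small}
\end{equation}

We can now estimate the third sum in Eq.~(\ref{eq:split}). Since $R'(\theta)=R(\pi)R(\theta)/2$, we have $|\partial_{\theta_j}F|\le1/2$ and, with $U_M^+=1$,
\[
2|\partial_{\theta_j}F|\le|(U_j^+)_{12}|+|(U_j^-)_{21}| .
\]
Each term on the right has mean square at most $\tau$. For $\tau\le1$, the event $|F|^2<1/2$ has probability at most
\[
\av{(1-X)^2}=\tfrac43-2(1-2|b|^2)^M+\tfrac23(1-6|b|^2+6|b|^4)^M\le C\tau^2 .
\]
We apply Eq.~(\ref{eq:small}) to this event when $\tau\le1$, and to the whole probability space when $\tau>1$. The result is
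\[
\av{|\partial_{\theta_j}F/F|}\le C\min(1,\sqrt\tau).
\]
Because $\theta'$ is square integrable, the Schwarz inequality and Eq.~(\ref{eq:tails}) bound the mean absolute contribution of the third sum to $N$ by $CM^{1+\gamma/2}$.

The first sum contributes $MN_1$. In the second sum, we may replace $\Phi'$ by $2d$, since $\alpha'\to0$ and Eqs.~(\ref{eq:tails}) and (\ref{eq:Ybound}) give $\int|\alpha'|\av{|Y|}d\xi=o(M^\gamma)$. We conclude that
\begin{equation}
\av{\Bigl|N-\frac{Md}\pi\int Y\,d\xi\Bigr|}=o(M^{1+\gamma}).
\label{eq:reduce}
\end{equation}

\subsection{Mean value of the integral}
By Eq.~(\ref{eq:pk}), $\av Y=M^{-1}\sum_kp_k$. Let $M\to\infty$ with $M|b|^2\to\tau>0$ and $k/M\to s\in(0,1)$. Since $P_l(\cos\theta)=1-l(l+1)|b|^2+O(|b|^4)$, we have
\[
m_l^-\to e^{-l(l+1)s\tau},\quad m_l^+\to e^{-l(l+1)(1-s)\tau}.
\]
Equation~(\ref{eq:power}) allows us to pass to the limit in the series (\ref{eq:series}). As $0\le p_k\le1$, the average over $k$ tends to the integral over $s$. With $e_l=e^{-l(l+1)\tau}$, termwise integration gives
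\begin{equation}
\av Y\to p(\tau)=\frac12-\frac1{2\tau}\sum_{l=0}^\infty(-1)^l\,\frac{e_l-e_{l+1}}{l+1}.
\end{equation}
Since we allowed $M|b|^2$ to vary, the convergence is uniform on $W$. Differentiation and Jacobi's identity for the cube of Euler's product yield
\begin{equation}
\frac{d(2\tau p)}{d\tau}=\sum_{l=0}^\infty(-1)^l(2l+1)e_l=\prod_{n=1}^\infty(1-e^{-2n\tau})^3 .
\label{eq:jacobi}
\end{equation}
Because $p$ is bounded, we obtain
\begin{equation}
p(\tau)=\frac1{2\tau}\int_0^\tau\prod_{n=1}^\infty(1-e^{-2ns})^3\,ds .
\label{eq:p}
\end{equation}
We integrate $\av Y$ over $W$, let $M\to\infty$, and then let $\lambda\to\infty$, using Eqs.~(\ref{eq:tails}) and (\ref{eq:Ybound}). After an integration by parts, this gives
\begin{subequations}
\label{eq:meanlimit}
\begin{align}
M^{-\gamma}\int\av Yd\xi&\to\kappa\gamma\int_0^\infty\frac{p(\tau)}{\tau^{1+\gamma}}\,d\tau=\frac{\kappa\gamma I_\gamma}{2(1+\gamma)},\\
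I_\gamma&=\int_0^\infty\prod_{n=1}^\infty(1-e^{-2n\tau})^3\frac{d\tau}{\tau^{1+\gamma}} .
\end{align}
\end{subequations}

\subsection{Fluctuations of the integral}
It remains to show that $\int(Y-\av Y)\,d\xi$ has mean absolute value $o(M^\gamma)$. By Eqs.~(\ref{eq:tails}) and (\ref{eq:Ybound}), it is enough to integrate over $W$ with $\lambda$ fixed. Constants may now depend on $\lambda$. On $W$, we have $|b|\le CM^{-1/2}$ and $|\xi|\le CM^\gamma$.

By Eq.~(\ref{eq:small}), replacing $Y$ with $\im(GF^*)/\max(|F|^2,\varepsilon^2)$ causes a mean error of at most $C\varepsilon$ on $W$. The new function is continuous for $|F|,|G|\le1$, so it can be approximated within $\varepsilon$ by a polynomial in $F$, $G$, $F^*$, and $G^*$. It therefore suffices to prove, for each fixed monomial $Z$ in these variables, that
\begin{equation}
{\rm Var}\int_WZ(\xi)\,d\xi=o(M^{2\gamma}).
\label{eq:var}
\end{equation}

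Put $\chi_j=\varphi_j-j\Phi$ and $R_j=E(\chi_j)R(\theta)E(-\chi_j)$. Then $F=[R_M\cdots R_1]_{11}$ and $G=M^{-1}\partial_\Phi F$. Both are entries of the ordered product of the independent matrices
\[
\begin{bmatrix}R_j&0\\ M^{-1}\partial_\Phi R_j&R_j\end{bmatrix}.
\]
Taking tensor products of these matrices and their complex conjugates, we represent $Z(\xi)$ as an entry of a product $Z_M\cdots Z_1$. The factor $Z_j$ involves only the phase $\varphi_j$, and
\begin{equation}
Z_j=1+|b|\sum_\pm e^{\pm i\chi_j}H_\pm(j/M)+O(M^{-1}),
\end{equation}
where $H_\pm$ are fixed affine matrix functions. We represent $Z(\tilde\xi)^*$ at a second point $\tilde\xi\in W$ in the same way, using tildes.

The covariance of $Z(\xi)$ and $Z(\tilde\xi)$ is then an entry of $Q_M\cdots Q_1-Q_M^0\cdots Q_1^0$, where
\[
Q_j=\langle Z_j\otimes\tilde Z_j\rangle,\quad Q_j^0=\langle Z_j\rangle\otimes\langle\tilde Z_j\rangle .
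\]
Both matrices are $1+O(M^{-1})$. With $\Delta=\Phi(\tilde\xi)-\Phi(\xi)$, their difference is
\begin{equation}
Q_j-Q_j^0=|b\tilde b|\sum_\pm e^{\pm ij\Delta}(H_\pm\otimes\tilde H_\mp)(j/M)+O(M^{-3/2}).
\end{equation}
We insert this into the telescoping sum
\[
\sum_{j=1}^MQ_M\cdots Q_{j+1}(Q_j-Q_j^0)Q_{j-1}^0\cdots Q_1^0 .
\]
The partial products are bounded and change by $O(M^{-1})$ when $j$ increases by one. Thus the coefficients of $e^{\pm ij\Delta}$ are $O(M^{-1})$, and their successive differences are $O(M^{-2})$. Summation by parts bounds the covariance by
\begin{equation}
\frac C{M|\sin(\Delta/2)|}+\frac C{\sqrt M}.
\end{equation}
This is $O(M^{-1/2})$ unless $|\sin(\Delta/2)|<M^{-1/2}$. Since $\Phi'\to2d$ at infinity, the exceptional points $\tilde\xi\in W$ have measure $O(1+M^{\gamma-1/2})=o(M^\gamma)$, uniformly in $\xi$. The covariance is bounded there, and Eq.~(\ref{eq:var}) follows.

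Combining this with Eqs.~(\ref{eq:reduce}) and (\ref{eq:meanlimit}), we arrive at our third result. {\it Under the assumption (\ref{eq:hyp}), as $M\to\infty$,}
\begin{equation}
\frac N{M^{1+\gamma}}\to\frac{\kappa\gamma I_\gamma\,d}{2\pi(1+\gamma)}
\label{eq:lln}
\end{equation}
{\it in the sense that the mean absolute difference tends to zero. In particular, the convergence holds in probability.}

Superlinear growth of the mean does not require Eq.~(\ref{eq:hyp}). At each fixed $\xi$ with $b\ne0$, Eqs.~(\ref{eq:series}) and (\ref{eq:power}) give $p_k\to1/2$ as $k$ and $M-k$ tend to infinity. Since $\Phi'\ge d$ outside a bounded interval, Fatou's lemma and Eq.~(\ref{eq:mean}) show that $\av N/M\to\infty$ for every pulse admitted in Sect.~3.

\subsection{Trains of boxes}
For a box, Eq.~(\ref{eq:box}) gives $|b|\le V/|\xi|$ and $|\xi b|=V|\sin\xi L|+O(1/|\xi|)$. We put $\xi=x/\sqrt\varepsilon$ and average over the rapid oscillation of the sine. Then
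\[
\sqrt\varepsilon\,\bigl|\{|b|^2>\varepsilon\}\bigr|\to\frac1\pi\int_0^\pi2V\sin s\,ds=\frac{4V}\pi .
\]
Thus Eq.~(\ref{eq:hyp}) holds with $\gamma=1/2$ and $\kappa=4V/\pi$. For every spacing $d\ge L$, we obtain
\begin{equation}
\frac N{M^{3/2}}\to C_0Vd,\quad C_0=\frac2{3\pi^2}\int_0^\infty\prod_{n=1}^\infty(1-e^{-2n\tau})^3\frac{d\tau}{\tau^{3/2}} .
\label{eq:threehalves}
\end{equation}
The width of the boxes has dropped out. The first terms of the series (\ref{eq:jacobi}) for $\tau>2$, and of its modular transform for $\tau<2$, give $I_{1/2}\simeq2.2$ and $C_0\simeq0.15$.

The exponent $3/2$ is an effect of incoherence. If all phases are equal, $F$ is an entry of the $M$th power of $R(\theta)E(\Phi)$, and
\[
e^{-iM\Phi/2}F=\cos M\mu-i\cos\frac\theta2\,\sin\frac\Phi2\,\frac{\sin M\mu}{\sin\mu},
\]
where $\mu=\arccos[\cos(\theta/2)\cos(\Phi/2)]$. Between consecutive zeros $\xi_n$ and $\xi_{n+1}$ of $\sin(\Phi/2)$, the right-hand side lies in the same quadrant as $e^{\mp iM\mu}$, where $\pm$ is the sign of $\sin(\Phi/2)$. At both ends, $\mu$ differs from $\arccos\cos(\Phi/2)$ by $\theta/2$. Hence $\arg F$ changes by at most $\pi+M[\theta(\xi_n)+\theta(\xi_{n+1})]/2$ over the interval. The $\xi_n$ are asymptotically equally spaced, and $\theta=O(1/|\xi|)$. Moreover, $|F-1|\le M\theta/2<1/2$ for $|\xi|>CM$. Summing over the remaining $O(M)$ intervals, we find that a train of boxes in phase has only $N=O(M\ln M)$.

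\section{Discussion and Concluding Remarks}
We have extended the counting of solitons from the imaginary eigenvalues of two boxes to all eigenvalues of a general pulse train. The exact mean (\ref{eq:mean}) uses only the scattering data of the individual pulses on the real axis. It also governs single realizations, both for wide separations and for long random trains.

The function (\ref{eq:p}) explains the superlinear growth. A frequency contributes appreciably when $M|b(\xi)|^2$ is at least of order one. The active band thus has measure of order $M^\gamma$, while the length of the train is of order $M$. As $\tau\to\infty$, the contribution $p(\tau)/\pi$ per unit length and unit frequency tends to $1/(2\pi)$. This agrees with the white-noise density of Ref.~\citen{KM} integrated over $\im\xi>0$.

Most of the additional solitons are weak. The trace formula\cite{Books} bounds four times the sum of the imaginary parts of the eigenvalues by $\int|\psi|^2dx$. Their mean amplitude is therefore $O(1/D)$ above the threshold of Sect.~4.3, and $O(M^{-\gamma})$ in Sect.~5. Our results concern the exact spectrum, and we have not estimated the time needed for these solitons to separate from the radiation. Multiple eigenvalues, such as the double poles of Ref.~\citen{FY}, are counted with their multiplicities but are not located. The size of the fluctuations around Eq.~(\ref{eq:threehalves}) and the case of overlapping pulses remain open.

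\end{document}
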